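# Electron-phonon relaxation in disordered films of arbitrary thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron-phonon relaxation rate $\tau_{ep}^{-1}$ of a disordered metal film is calculated with the Pippard-Schmid coupling, vibrating surfaces, and all elastic modes of the film and substrate. In the dirty limit the rate is expressed exactly, for any geometry, through the derivative of the phonon free energy with respect to the shear modulus. The same expression is an upper bound at every mean free path $l$. For a film of thickness $L$ it is reduced to quadratures at all temperatures. The low-temperature laws are found at arbitrary $l/L$: the rate varies as $T^4$ in a supported film and as $T^2$ in a free one. In the dirty limit the contribution of Love waves has a temperature exponent above 3 at every temperature. For a dirty 10 nm gold film on sapphire, phonon confinement lowers the bulk exponent 4 by only 0.004 at 10 K.

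## I. Introduction

Disorder changes both the strength of electron-phonon scattering and the exponent in $\tau_{ep}^{-1}\propto T^p$. In a bulk metal whose impurities follow the lattice, the pure-metal law $T^3$ gives way to $lT^4$ when the thermal phonon wavelength exceeds $l$ [1,2]. At shorter wavelengths transverse phonons contribute a term $T^2/l$ [2,3]. Scatterers that do not follow the lattice can preserve a $T^2$ term down to low temperatures, and boundaries have been proposed for this role [4].

Films often depart from these laws. Belevtsev, Komnik and Beliayev [5] found that in ion-irradiated gold films $p$ grows from 2.0 to 2.8 with disorder. The rate was independent of $l$ in their cleaner samples and proportional to $l$ in the others. They attributed the low exponents to phonon confinement, and specifically to Love waves with $\omega\propto q^{1/2}$ [6]. For two-dimensional phonons they expected $lT^3$ in the dirty limit and $T^2$ in the pure one, while noting the lack of a rigorous theory.

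Confinement was considered in this context by Belitz and Das Sarma [7]. Later calculations with realistic elastic modes used a scalar deformation potential appropriate to a clean metal. They cover a film elastically identical to its substrate [8] and suspended films [9]. That coupling omits shear, which dominates in a dirty metal, and it does not couple to Love waves at all. Vibrating grain boundaries have been treated with Debye phonons [10]. A 2026 survey [11] still includes film-substrate coupling only phenomenologically and leaves its role in the gold data undecided.

Here we treat disorder, surface scattering and phonon confinement together. The main results are the identity and bound (3.4), the film formula (4.1), the low-temperature laws (4.7) and (4.8), and the restrictions on Love waves in Sec. IV D. To our knowledge they have not been obtained before. The work is analytical, and the numbers quoted are substitutions into the formulas.

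## II. Model

The film occupies $0<z<L$ and its surface $z=0$ is stress-free. At $z=L$ it is either free or bonded to an insulating half-space. Both media are isotropic, harmonic and unstressed. The film has density $\rho$, shear modulus $\mu$, bulk modulus $B$, and sound velocities $s_t,s_l$. An asterisk marks substrate quantities. We put $\hbar=k_B=1$ and define

$$r=\frac{s_t^2}{s_l^2}=\frac{\mu}{B+4\mu/3},\qquad \chi=\frac{1-r}{1+r},\qquad T_L=\frac{s_t}{L}.$$

The derivative $\partial_\mu$ is always taken at fixed $B$, $\rho$ and substrate.

The electrons have a spherical Fermi surface, density $n_e$, and density of states $\nu=3n_e/p_Fv_F$. Impurities and surfaces move with the lattice. We use the quasistatic kinetic description, which requires

$$p_Fl\gg1,\qquad p_FL\gg1,\qquad l\ll p_FL^2,\qquad T\ll p_Fs_t,\qquad T\ll v_F/l.$$

Charge neutrality is imposed and transverse electromagnetic fields are neglected. "Exact" below means exact within this model.

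Let $\mathbf v$ be the lattice velocity and $e_{ij}$ the traceless symmetric part of $\partial_iv_j$. In the comoving frame, the energy of an electron moving in direction $\mathbf n$ changes at the rate $-p_Fv_Fn_in_j\partial_iv_j$. Neutrality absorbs the isotropic part into the local chemical potential. Writing the nonequilibrium distribution as $p_F\psi\,\partial f_0/\partial\varepsilon$, we have

$$\mathbf n\cdot\nabla\psi+\tilde\psi/l=S,\qquad S=n_in_je_{ij},\qquad \tilde\psi=\psi-\langle\psi\rangle .\tag{2.1}$$

Angular brackets average over $\mathbf n$. With $(\psi,\psi')=\int\langle\psi\psi'\rangle\,d^3r$ taken over the metal, the dissipated power is

$$Q[\mathbf v]=3n_ep_F\,(S,\psi).\tag{2.2}$$

Each surface reflects an arbitrary fraction of the electrons specularly and re-emits the rest isotropically [12]. This rule is an averaging operation, and it is symmetric under reversal of trajectories. Integration by parts therefore gives

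$$(\psi,\mathbf n\cdot\nabla\psi)\ge0,\qquad(\psi'^R,\mathbf n\cdot\nabla\psi)=(\psi^R,\mathbf n\cdot\nabla\psi'),\tag{2.3}$$

for functions obeying the boundary condition. Here $\psi^R(\mathbf n)=\psi(-\mathbf n)$.

An elastic mode $\mathbf u_j$, normalized by $\int\rho u_j^2=1$ over the whole system, loses energy at the rate $\gamma_j=Q[\mathbf u_j]$. We assume $\gamma_j\ll\omega_j$. For a transverse plane wave of wave number $K$, Eq. (2.1) gives the known result [1,2]

$$\gamma_t=\frac{n_ep_F}{\rho l}\Phi(K^2l^2),\qquad \Phi(y)=\frac32\int_0^1\frac{(1-t^2)\,yt^2}{1+yt^2}\,dt .\tag{2.4}$$

Phonon damping determines the electron rate [13]. Let $V$ be the metal volume and $M_j^2$ the mean square coupling of mode $j$ between exact electron states. The golden rule gives $\gamma_j=2\pi M_j^2(\nu V)^2\omega_j$. The same mode scatters a Fermi-level electron at the rate $4\pi M_j^2\nu V/\sinh(\omega_j/T)$. Hence

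$$\tau_{ep}^{-1}=\frac{2}{\nu V}\sum_j\gamma_jw_T(\omega_j),\qquad w_T(\omega)=\frac1{\omega\sinh(\omega/T)} .\tag{2.5}$$

This is the rate expressed through the Eliashberg function in Ref. [5].

We shall use the electron viscosity $\eta$ [14] and the rate $\tau_0^{-1}$ due to transverse phonons in a dirty bulk metal:

$$\eta=\frac{n_ep_Fl}{5},\qquad \tau_0^{-1}=\frac{\pi^2\eta T^4}{4\nu\rho s_t^5}.\tag{2.6}$$

Including longitudinal phonons multiplies the bulk rate by $1+\frac23r^{5/2}$.

## III. Calculations

### A. Relation to the phonon free energy

In this subsection the metal may have any shape and any elastic surroundings.

Multiply Eq. (2.1) by $\psi$ and use Eq. (2.3) and $\langle S\rangle=0$. This gives $\|\tilde\psi\|^2/l\le(S,\psi)\le\|S\|\,\|\tilde\psi\|$. Since $\langle S^2\rangle=\frac2{15}e_{ij}e_{ij}$, it follows that

$$\|\tilde\psi\|\le l\|S\|,\qquad 0\le Q\le Q_d\equiv2\eta\int e_{ij}e_{ij}\,d^3r .\tag{3.1}$$

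The bound is reached as $l\to0$. To show this, take $S'=n_in_je'_{ij}$, with $e'$ smooth, traceless and zero near the surface. Multiply Eq. (2.1) by $S'$ and integrate by parts. Because $\mathbf n\cdot\nabla S'$ is odd in $\mathbf n$,

$$\|S\|^2-\frac{(S,\psi)}l=(S-S',S-\tilde\psi/l)-(\mathbf n\cdot\nabla S',\tilde\psi)\le\big(2\|S-S'\|+l\|\mathbf n\cdot\nabla S'\|\big)\|S\| .$$

Letting $l\to0$ and then $S'\to S$ gives $Q/Q_d\to1$.

The approach is monotonic. Differentiating Eq. (2.1) and using the second relation in (2.3), we obtain $l\,\partial_l(S,\psi)=(\tilde\psi^R,\tilde\psi)/l$. Its modulus is at most $\|\tilde\psi\|^2/l\le(S,\psi)$. Thus

$$|l\,\partial_lQ|\le Q ,\tag{3.2}$$

and $Q/l$ cannot decrease when $l$ decreases.

The elastic energy density is $\frac12B(\operatorname{div}\mathbf u)^2+\mu e_{ij}e_{ij}$, with $e_{ij}$ now formed from $\mathbf u$. First-order perturbation theory therefore gives

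$$Q_d[\mathbf u_j]=\eta\,\partial_\mu\omega_j^2 .\tag{3.3}$$

Expressing damping through derivatives with respect to moduli is a familiar device in seismology [15]. Here it allows the whole mode sum to be performed.

Let $F(T)=(T/V)\sum_j\ln(1-e^{-\omega_j/T})$ be the thermal phonon free energy of the whole system per unit volume of metal. Use $1/\sinh x=2/(e^x-1)-2/(e^{2x}-1)$ and $\eta/\nu=p_F^2D/5$, where $D=v_Fl/3$. Then

$$\boxed{\ \tau_{ep}^{-1}\le\tau_d^{-1}\equiv\tfrac85\,p_F^2D\;\partial_\mu\big[F(T)-F(T/2)\big],\qquad \lim_{l\to0}\frac{\tau_d}{\tau_{ep}}=1 .\ }\tag{3.4}$$

The limit passes through the sum by monotone convergence. Both statements hold for any specularity.

Dimensional scaling gives a further relation. Multiply $l$ and all linear dimensions by $\lambda$ and divide $T$ by $\lambda$. Then $\omega_j$ and $\gamma_j$ are divided by $\lambda$, so the rate (2.5) is divided by $\lambda^3$. Let $p,a,b$ be the logarithmic derivatives of $\tau_{ep}^{-1}$ with respect to $T,l,L$. With Eq. (3.2) we obtain

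$$p=3+a+b,\qquad |a|\le1 .\tag{3.5}$$

### B. Summation over the modes of a film

Consider fields proportional to $e^{iqx}$. Put $\xi^2=-\omega^2$ and $\kappa_{l,t}=(q^2+\xi^2/s_{l,t}^2)^{1/2}$. In a half-space $z>0$ of film material, the decaying solutions are

$$(iq,0,-\kappa_l)e^{-\kappa_lz},\qquad(\kappa_t,0,iq)e^{-\kappa_tz},\qquad(0,1,0)e^{-\kappa_tz}.$$

The force needed to maintain a surface displacement $\mathbf u$ is $Z_+\mathbf u$. For the half-space $z<0$ it is $Z_-\mathbf u$. Hooke's law gives

$$Z_\pm=\begin{pmatrix}W\kappa_l&0&\pm iq(W-2\mu)\\0&\mu\kappa_t&0\\ \mp iq(W-2\mu)&0&W\kappa_t\end{pmatrix},\qquad W=\frac{\rho\xi^2}{\kappa_l\kappa_t-q^2}.\tag{3.6}$$

Let $Z^*$ be the matrix $Z_+$ of the substrate, with $Z^*=0$ for a free film. Let $E_\pm$ propagate the two families of decaying solutions across the film. Then $\det E_\pm=e^{-(\kappa_l+2\kappa_t)L}$.

A solution in the film consists of a part decaying from $z=0$, with amplitude $\mathbf A_+$ there, and a part decaying from $z=L$, with amplitude $\mathbf A_-$ there. The free-surface condition is $Z_+\mathbf A_+=Z_-E_-\mathbf A_-$. It implies $E_-\mathbf A_-=(Z_++Z_-)^{-1}Z_+\mathbf u(0)$. The unbalanced force at $z=L$ is

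$$(Z^*+Z_-)\mathbf A_-+(Z^*-Z_+)E_+\mathbf A_+ .$$

The modes are the zeros of the determinant $\Delta$ of the linear map from $\mathbf u(0)$ to this force. Substitution factorizes it:

$$\Delta=e^{(\kappa_l+2\kappa_t)L}\Delta_1\Delta_2,\qquad \Delta_1=\frac{\det Z_+\,\det(Z^*+Z_-)}{\det(Z_++Z_-)},$$

$$\Delta_2=\det\!\big[1+E_-(Z^*+Z_-)^{-1}(Z^*-Z_+)E_+Z_+^{-1}Z_-\big].\tag{3.7}$$

We sum over the zeros as in the theory of dispersion forces [16]. The function $\partial_\mu\ln\Delta$ has residue $-\partial_\mu\omega_j^2$ at $\omega^2=\omega_j^2$. Therefore

$$\tau_d^{-1}=-\frac{2\eta}{\nu L}\int\frac{d^2q}{(2\pi)^2}\oint\frac{d\omega^2}{2\pi i}\,w_T(\omega)\,\partial_\mu\ln\Delta ,\tag{3.8}$$

where the contour encircles the spectrum counterclockwise.

For a substrate of finite depth, clamped at the bottom, this is the residue theorem. The poles of $Z^*$ do not contribute because they do not depend on $\mu$. The depth can then be sent to infinity on the contour. Equation (3.8) thus includes the radiating continuum as well as the guided waves.

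The spectrum of a supported film satisfies $\omega\ge s_0q$. By the variational principle, $s_0$ may be taken as the Rayleigh velocity of a medium with the smaller of each pair of moduli and the larger density. We choose as contour the rays

$$\omega^2=q^2\big(s_0^2/2+ye^{\pm i\pi/4}\big),\qquad y\ge0 .\tag{3.9}$$

For a free film the vertex is placed between zero and the lowest eigenvalue at the given $q$.

### C. Damping of long waves at arbitrary $l/L$

A long wave puts the film in plane stress:

$$u_{xx}=\epsilon f(z),\quad 2u_{xy}=\epsilon'f(z),\quad u_{zz}=-(1-2r)u_{xx},\quad u_{xz}=u_{yz}=0 .$$

The profile is $f=1$ in a supported film and $f=z-L/2$ for bending. With $t=n_z$ and azimuth $\alpha$, the source is

$$S=f(z)\Big[\tfrac12(1-t^2)(\epsilon\cos2\alpha+\epsilon'\sin2\alpha)-\big(1-\tfrac43r\big)\epsilon P_2(t)\Big],$$

where $P_2$ is the Legendre polynomial.

At $q=0$ the azimuthal harmonics $m=0$ and $m=2$ decouple. Define $\varphi_m=(S,\psi)/l\|S\|^2$ for each. These factors depend only on $f$, $l/L$ and the specularities. The dissipation per unit area is

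$$Q=\eta\big(\Psi|\epsilon|^2+\varphi_2|\epsilon'|^2\big)\int_0^Lf^2dz,\qquad \Psi=\varphi_2+3\big(1-\tfrac43r\big)^2\varphi_0 .\tag{3.10}$$

By Sec. III A, $\varphi_m\le1$ and $\varphi_m\to1$ as $l/L\to0$. Also $\varphi_m>0$, since $\tilde\psi=0$ would make the left side of Eq. (2.1) odd in $\mathbf n$.

The limit $q\to0$ is regular. A finite $q$ adds $iqn_x\psi$ to Eq. (2.1). By reciprocity, this changes $(S,\psi)$ by an amount of modulus $q|(n_x\psi_0^R,\psi)|$, where $\psi_0$ is the solution at $q=0$. Since $\langle n_x\psi_0\rangle=0$, only $\tilde\psi$ enters. The change is therefore at most $ql\|\psi_0\|\|S\|$.

*Specular surfaces.* For $f=1$ the solution is $\psi=lS$, so $\varphi_0=\varphi_2=1$ at every $l$. For bending, expand $f$ in $\cos(\pi jz/L)$. The bulk solution for each harmonic obeys the specular condition. Hence

$$\varphi_m=\frac{96}{\pi^4}\sum_{j\ \rm odd}\frac{g_m(\pi jl/L)}{j^4},\tag{3.11}$$

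where the plane-wave solutions of Eq. (2.1) give

$$g_2(x)=\frac{15}8\int_0^1\frac{(1-t^2)^2dt}{1+x^2t^2},\qquad g_0(x)=\frac54\Big(\frac{\arctan x}{x-\arctan x}-\frac3{x^2}\Big).$$

The function $g_0$ is Pippard's longitudinal function [1], normalized to $g_0(0)=1$.

*Diffuse surfaces, $f=1$.* Let $X(t),Y(t)$ be Chandrasekhar's functions for conservative isotropic scattering at optical thickness $L/l$, and put $x_k^\pm=\int_0^1t^k(X\pm Y)dt$. Then

$$\varphi_2=1-\frac{15l}{8L}\int_0^1t(1-t^2)^2(1-e^{-L/lt})\,dt,\qquad \varphi_0=1-\frac{45l}{8L}(x_1^-x_4^+-x_2^+x_3^-).\tag{3.12}$$

The first formula follows from $\psi=lS(1-e^{-z/lt})$ for $t>0$.

For the second, take $S=P_2$ and write $\psi=l(P_2-\frac32N)$. Then $N$ solves the source-free equation with $t^2$ incident on both faces. Define $k_1=(XX'-YY')/(t+t')$ and $k_2=(YX'-XY')/(t-t')$, where primes indicate the argument $t'$. The standard slab relations [17] are $x_0^+=2$ and

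$$X=1+\frac t2\int_0^1k_1dt',\qquad Y=e^{-L/lt}+\frac t2\int_0^1k_2dt',$$

$$N_{\rm out}=t^2e^{-L/lt}+\frac12\int_0^1t'^3(k_1+k_2)dt' .$$

Polynomial division gives $N_{\rm out}-t^2=\frac12[x_2^+(X-Y)-tx_1^-(X+Y)]$, which carries no net flux. The $P_2$ moment of the equation for $N$ is $\int\langle P_2N\rangle dz=\frac32l\int_0^1t^3(t^2-N_{\rm out})dt$. Substitution yields $\varphi_0$.

## IV. Results and discussion

### A. A dirty film at arbitrary temperature

For both supported and free films,

$$\boxed{\ \frac{\tau_0}{\tau_d}=1+\frac23r^{5/2}+\frac{14\zeta(3)}{\pi^3}\,\beta\,\frac{T_L}T+\frac4{\pi^3}\Big(\frac{T_L}T\Big)^3\sum_{m=-\infty}^\infty(-1)^mG_m .\ }\tag{4.1}$$

The coefficients are

$$G_m=L^2\int_0^\infty q\,dq\;\mu\partial_\mu\ln\Delta_2\big|_{\xi=\pi|m|T},\qquad \beta=-s_t^2\,\mu\,\partial_\mu\Theta ,\tag{4.2}$$

$$\Theta=\frac\rho\mu\Big(\frac14+\frac\chi2+\frac1{4\chi}-\frac{1+\chi^2}{1+\chi}\Big)+\frac{\rho+\rho^*(1+2\chi^{*2})}{4(\mu+\chi^*\mu^*)}+\frac{\rho^*+\rho(1+2\chi^2)}{4(\mu^*+\chi\mu)}+\frac{\rho+\rho^*}{2(\mu+\mu^*)} .\tag{4.3}$$

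In taking the derivative, $\mu\partial_\mu\chi=-2r(1-\frac43r)/(1+r)^2$. For a free film, $\rho^*=\mu^*=0$.

To derive Eq. (4.1), insert the three factors of Eq. (3.7) into Eq. (3.8). The exponential factor represents the plane waves in a volume of thickness $L$. It gives the bulk rate.

The function $\mu\partial_\mu\ln\Delta_1$ depends only on $\lambda=\omega^2/q^2$; call it $H(\lambda)$. It is analytic and bounded outside the wedge enclosed by the contour. The $q$ integral at fixed $\lambda$ is

$$\int_0^\infty q^3w_T(q\sqrt\lambda)\,dq=\frac{7\zeta(3)T^3}{2\lambda^2}.$$

Closing the $\lambda$ contour around the origin gives the term in $T_L/T$, with $\beta=s_t^2H'(0)$. Thus $\Theta=q^2\,\partial\ln\Delta_1/\partial\xi^2$ at $\xi=0$.

In the basis $(i,0,-1)$, $(i,0,1)$, $(0,1,0)$, the diagonal elements of $Z_+$ to order $\xi^2$ are

$$2\mu q+\frac{\rho\xi^2}{2q},\qquad2\chi\mu q+\frac{\rho\xi^2}{2q}(1+2\chi^2),\qquad\mu q+\frac{\rho\xi^2}{2q}.$$

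For $Z_-$ the first two are interchanged. The off-diagonal elements are $O(\xi^2)$ and do not affect determinants at this order. This proves Eq. (4.3). The function $\Theta$ also governs the surface and interface heat capacities, which were studied in Ref. [18]. For a free film it reduces to the known value $(3-3r+2r^2)/[2s_t^2(1-r)]$.

Finally, $\partial_\mu\ln\Delta_2$ decays exponentially away from the spectrum. Its contour can therefore be closed around the poles of

$$w_T(\omega)=T\sum_m\frac{(-1)^m}{\omega^2+\pi^2m^2T^2}.$$

This gives the last term of Eq. (4.1) and completes the derivation.

The coefficient $G_0$ is independent of $T$ and $L$. At $\xi=0$, with $y=qL$, the matrix $e^{y}E_+$ differs from unity only by the element $-2\chi y$ in position $(1,2)$ of the above basis, and $E_-$ is its transpose. Hence

$$\Delta_2|_{\xi=0}=(1+c_3e^{-2y})\big[(1+c_1e^{-2y})(1+c_2e^{-2y})+4c_1y^2e^{-2y}\big],\tag{4.4}$$

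$$c_1=\frac{\chi(\mu^*-\mu)}{\mu^*+\chi\mu},\qquad c_2=\frac{\chi^*\mu^*-\chi\mu}{\chi(\chi^*\mu^*+\mu)},\qquad c_3=\frac{\mu^*-\mu}{\mu^*+\mu}.$$

For $m\ne0$ and $T\ge T_L$, the integrand of $G_m$ is bounded by a polynomial times $e^{-2\kappa_lL}$. These terms are thus of order $\exp(-2\pi\sqrt r\,T/T_L)$, up to powers of $T/T_L$. Above $T_L$ the rate consists, to exponential accuracy, of three terms proportional to $lT^4$, $lT^3/L$ and $lT/L^3$.

### B. A supported film at arbitrary mean free path

For a supported film,

$$\tau_{ep}^{-1}\le C\,\tau_0^{-1}\quad\text{for all }T,\ l,\ L\text{ and specularities},\tag{4.5}$$

where $C$ depends only on the densities and moduli.

This follows from the estimate $|\partial_\mu\ln\Delta|\le C'L|\omega|$ on the rays (3.9). For small $L|\omega|$, integration of the elastic equations across the film gives $\Delta=\det Z^*\,[1+O(L|\omega|)]$, with a correction analytic in $\mu$. For large $L|\omega|$ the estimate follows from Eq. (3.7). The remaining values of $(qL,\omega L)$, including $q=0$, form a compact set away from the spectrum, on which $\Delta\ne0$. Insertion into Eq. (3.8) leaves $\int d^2q\oint|d\omega^2|/|\sinh(\omega/T)|$, which converges and scales as $T^4$. Equation (3.4) then gives Eq. (4.5).

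Thus no choice of substrate produces a $T^2$ or $T^3$ law as $T\to0$. In particular, the boundaries of a bonded film do not act as the static scatterers of Ref. [4].

To state the exact coefficient, define

$$\mathcal G(x)=\frac{x\sqrt{1+x}}{(2+x)^2-4\sqrt{(1+x)(1+r^*x)}},\qquad I=\int_0^\infty\frac{\mathcal G''(x)}{\sqrt x}\,dx .\tag{4.6}$$

Then, as $T\to0$ at fixed $l$ and $L$,

$$\boxed{\ \tau_{ep}^{-1}\simeq\frac{\pi^2p_F^2D}{30\,\rho^*s_t^{*5}}\,(\varphi_2+I\Psi)\,T^4 ,\ }\tag{4.7}$$

with $\varphi_2$ and $\Psi$ evaluated for $f=1$.

For the derivation, note that $w_T(\omega)\le e^{-\omega/2T}w_{2T}(\omega)$. By Eq. (4.5), modes with $\omega>\Lambda T$ contribute at most $16Ce^{-\Lambda/2}\tau_0^{-1}$. We may therefore let $T\to0$ first and $\Lambda\to\infty$ afterwards.

For the other modes, $q\le\Lambda T/s_0$. Their strain in the film has the plane-stress form with $\epsilon=iqu_x(0)$ and $\epsilon'=iqu_y(0)$, up to $O(LT^2|\mathbf u(0)|)$. Equations (3.1) and (3.10) give

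$$\gamma_j=\eta L\big[q^2\big(\Psi|u_x(0)|^2+\varphi_2|u_y(0)|^2\big)+o(T^2)\,|\mathbf u(0)|^2\big].$$

The sums of $|u_i(0)|^2w_T$ are contour integrals of the surface Green function. On the contour this function is $O(1/|\omega|)$ and tends to $(Z^*)^{-1}$ as $L|\omega|\to0$. Dominated convergence therefore replaces these sums by those of the bare substrate. Their high-frequency tails are controlled by the same inequality for $w_T$.

The $xx$ element of $(Z^*)^{-1}$ is $\mathcal G(x)/\mu^*q$, with $x=(\xi/s_t^*q)^2$. Write its spectral representation as $\mathcal G=\int dm(y)/(y^2+x)$, where $y=\omega/s_t^*q$ and $dm\ge0$. Then $I=\frac{3\pi}4\int y^{-5}dm$, and

$$\int\frac{d^2q}{(2\pi)^2}\,q^2\sum_j|u_x(0)|^2w_T=\frac{1}{2\pi\rho^*}\int dm\int_0^\infty q^4w_T(ys_t^*q)\,dq=\frac{\pi^2IT^4}{12\rho^*s_t^{*5}} .$$

For the $yy$ element, $\mathcal G$ is replaced by $(1+x)^{-1/2}$, for which $I=1$. Substitution into Eq. (2.5) gives Eq. (4.7).

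### C. A free film at arbitrary mean free path

As $T\to0$ at fixed $l$ and $L$,

$$\boxed{\ \tau_{ep}^{-1}\simeq\frac{\sqrt3\,\pi\,p_F^2D\,\Psi}{160\,\rho s_t^3(1-r)^{3/2}}\;\frac{T^2}{L^2},\ }\tag{4.8}$$

with $\Psi$ evaluated for $f=z-L/2$.

The flexural branch has $\omega=q^2Ls_t\sqrt{(1-r)/3}$. Its density of states per unit area is the constant $\sqrt3/(4\pi Ls_t\sqrt{1-r})$. The plate modulus is $4\mu(1-r)$, so Eq. (3.10) gives $\gamma=\eta\Psi\omega^2/[4\mu(1-r)]$. Together with $\int_0^\infty\omega^2w_T\,d\omega=\pi^2T^2/4$, this yields Eq. (4.8).

Every mode obeys $\gamma_j\le\eta\omega_j^2/\mu$, because its shear energy cannot exceed its total elastic energy. The two linear branches therefore contribute $O(T^3)$, and the gapped branches are exponentially small.

For $l\ll L$ the law is $lT^2/L^2$. The law $lT^3$ quoted in Ref. [5] describes only the subleading linear branches.

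For specular surfaces and $l\gg L$, Eq. (3.11) gives

$$l\Psi\to\frac{93\zeta(5)}{\pi^4}\,\frac{15}{16}\Big[1+2\big(1-\tfrac43r\big)^2\Big]L .$$

The rate then varies as $T^2/L$ and is independent of $l$. The importance of flexural modes in clean suspended films is known [9,19], and this exponent agrees with Ref. [9]. The coefficient differs because shear and the motion of the surfaces are included here.

### D. Love waves

Love waves exist when $\delta=1-s_t^2/s_t^{*2}>0$. The displacement is $u_y=\cos kz$ in the film and decays as $e^{-\kappa z}$ in the substrate. Put

$$K=\omega/s_t,\qquad\theta=kL,\qquad y=\kappa^2/k^2,\qquad h=\frac{\theta}{\sin\theta\cos\theta}\ge1 .$$

On branch $j=0,1,\dots$ we have $j\pi<\theta<j\pi+\pi/2$ and

$$\tan\theta=(\mu^*/\mu)\sqrt y,\qquad\theta^2(1+y)=\delta K^2L^2 .\tag{4.9}$$

Both $\theta$ and $y$ increase with $\omega$.

Let $J(\omega)$ be the damping rate multiplied by the density of states per unit area. The variational principle gives $dq^2/d\omega^2=\int\rho u^2/\int\mu u^2$, with both integrals taken over both media. A branch therefore contributes $J=\omega Q[u]/(2\pi\int\mu u^2)$. The required integrals are

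$$\int_0^Lu^2=\frac L2\Big(1+\frac1h\Big),\qquad\int_0^Lu'^2=\frac{k^2L}2\Big(1-\frac1h\Big),\qquad\mu^*\!\int_L^\infty u^2=\frac{\mu L}{2hy}.$$

*Dirty limit.* Here $Q=\eta\int_0^L(q^2u^2+u'^2)$, which gives

$$J=\frac{\eta\,\omega^3}{2\pi\mu s_t^2}\,R,\qquad1-R=\frac{1+2\delta y/(1+y)}{1+y+yh}.\tag{4.10}$$

The factor $R$ vanishes at the threshold of each branch and increases along it. To prove the latter, take logarithmic derivatives with respect to $y$. For the numerator of $1-R$,

$$\frac{2\delta y}{(1+y)(1+y+2\delta y)}\le\frac{2y}{1+4y}.$$

Since $yh\propto\theta\tan\theta\,(1+\tan^2\theta)$, we have $y\,d(yh)/dy\ge y(1+h)/2$. The logarithmic derivative of the denominator is therefore at least

$$\frac{y(3+h)}{2(1+y+yh)}.$$

This exceeds the preceding bound, because $(3+h)(1+4y)-4(1+y+yh)=h-1+8y>0$.

The Love-wave rate is proportional to $T^3\int_0^\infty x^2\sum_jR_j(xT)\,dx/\sinh x$. Its exponent is thus **greater than 3 at every temperature and for every substrate**. At low frequency, $R\simeq2\delta(1-\delta)(\mu KL/\mu^*)^2$. The Love contribution then varies as $lLT^5$ and is negligible beside Eq. (4.7).

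*Arbitrary $l$, specular surfaces.* Expand $u$ in $\cos(\pi mz/L)$. Each harmonic is a pair of transverse plane waves, damped according to Eq. (2.4). The mean square wave number of the harmonics is $\int_0^L(q^2u^2+u'^2)/\int_0^Lu^2\le K^2$. Since $\Phi$ is increasing and concave, Jensen's inequality gives $Q\le\rho\gamma_t\int_0^Lu^2$.

Each branch thus contributes at most $\omega\gamma_t/2\pi s_t^2$, and there are at most $1+KL/\pi$ branches. Hence

$$J_{\rm Love}(\omega)\le\frac{L\omega^2\gamma_t}{2\pi^2s_t^3}\Big(1+\frac{\pi T_L}\omega\Big).\tag{4.11}$$

The prefactor is the contribution of one bulk transverse polarization. At $\omega\gg T_L$, Love waves therefore supply essentially no more than the bulk theory already contains. As $l\to\infty$ they decouple, since $\gamma_t\le n_ep_F/\rho l$.

*The square-root dispersion.* The law $\omega\propto q^{1/2}$ follows from Eq. (4.9) when $\theta\ll1$ and $\kappa\simeq q$. Since $q^2-\kappa^2=(1-\delta)K^2$, the second condition requires $y\gg1-\delta$. The law can thus hold only in the window

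$$\rho^*s_t^*/\rho s_t\ll\theta\ll1 .\tag{4.12}$$

### E. Application to gold films

For gold we take $\rho=19.3$ g/cm³, $s_t=1.2$ km/s and $s_l=3.24$ km/s. Sapphire is approximated as isotropic, with $\rho^*=4.0$ g/cm³, $s_t^*=6.4$ km/s and $r^*=1/3$. As in the Love-wave argument of Ref. [5], the SiO sublayer is omitted. For $L=10$ nm, $T_L=0.92$ K.

The impedance ratio in Eq. (4.12) is 1.1. The square-root regime therefore does not exist for this pair of materials.

The four terms of Eq. (4.3) give $\beta=0.013+0.021+0.028+0.013\approx0.07$. In Eq. (4.4) all $c_i$ are positive and $|\mu\partial_\mu c_i|<0.3$. Hence $|G_0|<0.3\int_0^\infty y(3+4y^2)e^{-2y}dy<0.7$. Equation (4.1) becomes

$$\tau_0/\tau_d\simeq1.005+0.040\,T_L/T .\tag{4.13}$$

At 10 K the $G_0$ term is below $10^{-4}$ and the remaining terms carry a factor $e^{-25}$. The dirty-limit exponent is then 3.996, and it approaches 4 on warming. Even for a detached film, with $\beta=1.48$, the surface term lowers the exponent only to 3.93.

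At lower temperatures, confinement makes the dependence steeper on average. For $r^*=1/3$, the measure $dm$ starts at the Rayleigh value $y=0.919$, and $\mathcal G(0)=3/4$. Thus $I\le\frac{3\pi}4\mathcal G(0)/0.919^3<2.3$. The coefficient in Eq. (4.7) is then below $0.006$ of the bulk value. In the dirty limit this implies

$$\int_0^\infty(p-4)\,\frac{dT}T>5 .$$

These conclusions have limits. The samples of Ref. [5] do not reach the strict dirty limit for transverse phonons, and the most resistive have $p_Fl$ of only a few. Equation (4.13) describes the limit to which that work assigned $lT^3$; it is not a fit to those samples. We have not evaluated the full rate at intermediate $Tl/s_t$. The strong substrate dependence in Eq. (4.7) requires wavelengths longer than all the layers. No substrate dependence was seen in AlMn films below 1 K [20], and we do not account for that observation.

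Equation (3.5) provides a test valid at any $l$. The reported pair $p=2$, $a=0$ requires $b=-1$. The pairs $p=2.2$–$2.8$, $a=1$ require $b$ between $-1.8$ and $-1.2$. If a sublayer is present, $b$ refers to scaling both thicknesses. Should a thickness series at fixed $l$ show no such dependence, the explanation must lie outside this model. Lattice dispersion and the holes produced by irradiation are candidates, which we have not examined.

## V. Conclusions

Electron-phonon relaxation in a disordered film has been analyzed with the complete elastic spectrum and with scatterers that follow the lattice.

1. In the dirty limit the rate is determined, for any geometry, by the dependence of the phonon free energy on the shear modulus. The same expression bounds the rate at every mean free path.

2. For a dirty film the entire dimensional crossover is given by Eq. (4.1). Above $T_L$, only terms in $T^4$, $T^3$ and $T$ survive to exponential accuracy.

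3. At any $l/L$ and any specularity, the low-temperature exponent is 4 for a supported film and 2 for a free one. Neither follows an asymptotic $lT^3$ law.

4. The Love-wave contribution has an exponent above 3 in the dirty limit. For specular surfaces it is bounded at every $l$ by Eq. (4.11). Its square-root regime is absent for gold on sapphire, so that regime cannot explain the exponents measured in those films.

## References

1. A. B. Pippard, Philos. Mag. **46**, 1104 (1955).
2. A. Schmid, Z. Phys. **259**, 421 (1973); J. Rammer and A. Schmid, Phys. Rev. B **34**, 1352 (1986).
3. N. G. Ptitsina *et al.*, Phys. Rev. B **56**, 10089 (1997).
4. A. Sergeev and V. Mitin, Phys. Rev. B **61**, 6041 (2000); Europhys. Lett. **51**, 641 (2000).
5. B. I. Belevtsev, Yu. F. Komnik, and E. Yu. Beliayev, Phys. Rev. B **58**, 8079 (1998); cond-mat/9808003.
6. E. S. Syrkin, Yu. F. Komnik, and E. Yu. Beliaev, Low Temp. Phys. **22**, 80 (1996).
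7. D. Belitz and S. Das Sarma, Phys. Rev. B **36**, 7701 (1987).
8. S.-X. Qu, A. N. Cleland, and M. R. Geller, Phys. Rev. B **72**, 224301 (2005).
9. S. Cojocaru and D. V. Anghel, arXiv:1603.09061.
10. N. A. Stepanov and M. A. Skvortsov, arXiv:2306.15495.
11. E. Yu. Beliayev, arXiv:2607.05951.
12. K. Fuchs, Proc. Cambridge Philos. Soc. **34**, 100 (1938).
13. P. B. Allen, Phys. Rev. B **6**, 2577 (1972).
14. W. P. Mason, Phys. Rev. **97**, 557 (1955).
15. D. L. Anderson and C. B. Archambeau, J. Geophys. Res. **69**, 2071 (1964).
16. E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956); N. G. van Kampen, B. R. A. Nijboer, and K. Schram, Phys. Lett. A **26**, 307 (1968).
17. S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960), Chaps. VII–IX.
18. M. Dupuis, R. Mazo, and L. Onsager, J. Chem. Phys. **33**, 1452 (1960); B. Djafari-Rouhani and L. Dobrzynski, Phys. Rev. B **14**, 2296 (1976).
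19. B. A. Glavin, V. I. Pipa, V. V. Mitin, and M. A. Stroscio, Phys. Rev. B **65**, 205315 (2002).
20. J. M. Underwood *et al.*, arXiv:1111.2579.
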